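\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\ems}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\fan}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BK}{\mathrm{BK}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Brooks type theorems beyond the maximum local edge connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ka(G)$ and $\la(G)$ be the maximum local connectivity and the maximum local edge connectivity of a graph $G$. Stiebitz and Toft determined the graphs with $\chi=\la+1$. We prove their theorem with $\la$ replaced by a smaller parameter, defined by means of internally disjoint paths. We deduce that, for $k\geq 4$, every $k$-connected graph $G\neq K_{k+1}$ with $\ka(G)=k$ is $k$-choosable and can be $k$-colored in polynomial time. This answers a question of Aboulker, Brettell, Havet, Marx and Trotignon. We also treat graphs with $\chi\leq\la$. For large $\la$, every graph with $\chi\geq\la$ has a clique of order $\la-1$, and this is best possible. Finally, Reed's bound $\chi\leq\lceil(1-\ep)(\De+1)+\ep\om\rceil$, with a suitable $\ep>0$, and Molloy's bound for triangle-free graphs hold with $\la$ in place of $\De$.
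\end{abstract}

\section{Introduction and main results}

All graphs in this paper are finite and simple. We write $\chi(G)$, $\om(G)$, $\delta(G)$ and $\De(G)$ for the chromatic number, the clique number, the minimum degree and the maximum degree of a graph $G$. For distinct vertices $v$ and $w$, let $\ka_G(v,w)$ be the largest number of internally disjoint $v$-$w$ paths, and let $\la_G(v,w)$ be the largest number of edge disjoint $v$-$w$ paths. The maxima of these numbers over all pairs are the {\em maximum local connectivity} $\ka(G)$ and the {\em maximum local edge connectivity} $\la(G)$; both are $0$ if $G$ has only one vertex. A theorem of Mader \cite{Mader73} gives $\chi(G)\leq\ka(G)+1$, and obviously $\ka(G)\leq\la(G)\leq\De(G)$.

Brooks \cite{Brooks} proved that complete graphs and odd cycles are the only connected graphs with $\chi=\De+1$. For $\la$ there are more extremal graphs. Let $G_1$ and $G_2$ be graphs with exactly one common vertex $v$, and let $vw_i$ be an edge of $G_i$. The graph $(G_1-vw_1)\cup(G_2-vw_2)+w_1w_2$ is a {\em Haj\'os join} of $G_1$ and $G_2$. Put $\cH_0=\{K_1\}$ and $\cH_1=\{K_2\}$, and let $\cH_2$ consist of the odd cycles. Let $\cH_3$ be the closure of the class of odd wheels under Haj\'os joins, and for $k\geq4$ let $\cH_k$ be the closure of $\{K_{k+1}\}$.

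\begin{theorem}[Stiebitz and Toft \cite{ST}]\label{Th:ST}
A non-empty graph $G$ satisfies $\chi(G)=\la(G)+1$ if and only if some block of $G$ lies in $\cH_{\la(G)}$.
\end{theorem}

Aboulker, Brettell, Havet, Marx and Trotignon \cite{ABHMT} had settled the case $\la(G)=3$ and the case that $G$ is $\la(G)$-connected. Theorem~\ref{Th:ST} has since been extended to hypergraphs \cite{SST} and to digraphs \cite{AAC}. Bastida and Brettell \cite{BB} showed that a $2$-connected graph with $\la=k\geq3$ is $k$-choosable unless it lies in $\cH_k$. These results all concern edge cuts and the extreme value $\la+1$. We shall go beyond both restrictions.

One cannot expect to replace $\la$ by $\ka$ in Theorem~\ref{Th:ST}, because for every $k\geq 3$ it is NP-complete to decide whether a graph with $\ka\leq k$ is $k$-colorable \cite{ABHMT,BB}. The situation changes if we consider vertex sets instead of pairs. Let $v\in T\subseteq V(G)$. A {\em $(v,T)$-fan} is a set of paths from $v$ to $T\sm\{v\}$ such that no path has an inner vertex in $T$ and no two paths share an inner vertex. Different paths may have the same end, but they are necessarily edge disjoint. Let $\fan_G(v,T)$ be the largest size of a $(v,T)$-fan, and define the {\em fan number} of $G$ by
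$$\fan(G)=\max_{\ems\neq T\subseteq V(G)}\ \min_{v\in T}\ \fan_G(v,T).$$
This is a variant of the $\infty$-admissibility (see \cite{Dvorak}), for which the ends have to be distinct. Restricting the maximum to sets of size two gives $\ka(G)$. Together with Lemma~\ref{Le:GH} below, this shows that
\begin{equation}\label{Eq:chain}
\chi(G)\leq\ka(G)+1\leq\fan(G)+1\leq\la(G)+1\leq\De(G)+1.
\end{equation}
The gap between $\fan$ and $\la$ can be large. For $k\geq4$, join each of two vertices to each of $k$ further vertices by $\lfloor k/2\rfloor$ new paths of length two. Only two vertices of this graph have degree greater than $k$, and it has $\fan=k$ and $\la=k\lfloor k/2\rfloor$. Our main result reads as follows.

\begin{theorem}\label{Th:main}
A non-empty graph $G$ satisfies $\chi(G)=\fan(G)+1$ if and only if some block of $G$ lies in $\cH_{\fan(G)}$.
\end{theorem}

By (\ref{Eq:chain}), this contains Theorem~\ref{Th:ST}. It also applies to the {\em uniformly $k$-connected} graphs, that is, to the $k$-connected graphs with $\ka=k$, since we shall prove that they have fan number $k$. For $k=3$ such graphs satisfy $\la=3$, but for $k\geq4$ they may have $\la>k$. Aboulker {\em et al.}\ \cite[Question 1.7]{ABHMT} asked whether, for fixed $k\geq 4$, the $k$-coloring problem for these graphs can be solved in polynomial time. The question is recorded as open in \cite{BB}. It turns out that the only obstruction is the complete graph.

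\begin{theorem}\label{Th:uniform}
Let $k\geq4$, and let $G\neq K_{k+1}$ be a $k$-connected graph with $\ka(G)=k$. Then $G$ is $k$-choosable, and a coloring from given lists of size $k$ can be found in polynomial time.
\end{theorem}

Next we turn to graphs with $\chi\leq\la$. Let $\BK(k)$ be the statement that every graph with $\De\leq k$ and $\om\leq k-1$ is $(k-1)$-colorable. Borodin and Kostochka \cite{BK} conjectured $\BK(k)$ for all $k\geq9$. Reed \cite{Reed99} proved it for all sufficiently large $k$, and a recent preprint of Chen \cite{Chen} covers all $k\geq750$.

\begin{theorem}\label{Th:BK}
Let $k\geq9$ be such that $\BK(k)$ holds. Then every graph with $\la\leq k+1$ and $\om\leq k-1$ is $k$-colorable. In particular, if $\la(G)$ is sufficiently large and $\chi(G)\geq\la(G)$, then $\om(G)\geq\la(G)-1$.
\end{theorem}

The last bound is attained: the disjoint union of $K_{k+1,k+1}$ and a Haj\'os join of two copies of $K_{k+1}$ has $\chi=\la=k+1$ and $\om=k$. Moreover, Theorem~\ref{Th:NP} will show that the graphs with $\chi\geq\la$ have no description that can be tested in polynomial time, unless $\mathrm{P}=\mathrm{NP}$. For smaller chromatic numbers we have the following way of passing from $\De$ to $\la$.

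\begin{theorem}\label{Th:transfer}
Let $q\geq1$ be an integer, and let $G$ be a graph with $\chi(G)>q$. Then $G$ has an induced subgraph $H$ with
$$\De(H)\leq\la(G)\quad\mbox{and}\quad\chi(H)\geq q-\frac{8\la(G)}{q}.$$
\end{theorem}

It yields the following extensions of theorems of Reed \cite{Reed98} and Molloy \cite{Molloy}.

\begin{corollary}\label{Co:bounds}
The following statements hold:
\begin{itemize}
\item[{\rm (a)}] There is a constant $\ep>0$ such that every non-empty graph $G$ satisfies
$\chi(G)\leq\lceil(1-\ep)(\la(G)+1)+\ep\,\om(G)\rceil$.
\item[{\rm (b)}] Every triangle-free graph $G$ with $\la(G)\leq k$ satisfies $\chi(G)\leq(1+o(1))k/\ln k$ as $k\to\infty$.
\end{itemize}
\end{corollary}

\section{Critical graphs, lists and cuts}

This section collects the known results that we need. A graph is {\em critical} if all its proper subgraphs have smaller chromatic number. The following facts are due to Dirac, Gallai and Haj\'os; see \cite[Section 2]{ST}.

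\begin{theorem}\label{Th:critical}
Let $G$ be a critical graph with $\chi(G)=k+1$.
\begin{itemize}
\item[{\rm (a)}] $G$ is connected, and no clique separates $G$. If $k\leq2$, then $G\in\cH_k$.
\item[{\rm (b)}] If $k\geq3$ and $G$ can be disconnected by deleting one vertex and one edge, then $G$ is a Haj\'os join of two critical graphs with chromatic number $k+1$.
\end{itemize}
Furthermore, every graph in $\cH_k$ is critical and has chromatic number $k+1$.
\end{theorem}

\begin{theorem}[Aboulker {\em et al.}\ \cite{ABHMT}]\label{Th:three}
A $3$-connected graph $G$ with $\ka(G)\leq 3$ is $3$-colorable unless it is an odd wheel.
\end{theorem}

A {\em list assignment} $L$ gives each vertex $x$ a set $L(x)$ of colors, and an {\em $L$-coloring} is a proper coloring in which each vertex receives a color from its list. A graph is {\em $k$-choosable} if it has an $L$-coloring whenever all lists have size $k$. A {\em Gallai tree} is a connected graph each of whose blocks is a complete graph or an odd cycle. An {\em end-block} of a connected graph is a block containing at most one separating vertex. For the next theorem in the form stated here, see also \cite[Section 2]{BB}.

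\begin{theorem}[Borodin \cite{Borodin}; Erd\H os, Rubin and Taylor \cite{ERT}]\label{Th:degree}
Let $C$ be a connected graph, and let $L$ be a list assignment with $|L(x)|\geq d_C(x)$ for all $x\in V(C)$. Suppose that $C$ has no $L$-coloring. Then $C$ is a Gallai tree, and one can assign to each block $D$ of $C$ a set $L(D)$ of $\De(D)$ colors such that each list $L(x)$ is the disjoint union of the sets $L(D)$ with $x\in V(D)$. In particular, $|L(x)|=d_C(x)$ for all $x\in V(C)$.
\end{theorem}

The proof of this theorem is constructive: for lists of this kind one can find an $L$-coloring, or establish that there is none, in polynomial time.

For $X\subseteq V(G)$, let $\partial X$ be the set of edges between $X$ and $V(G)\sm X$. Gomory and Hu \cite{GH} proved that there is a tree $F$ on $V(G)$ such that, for each edge $xy$ of $F$, the vertex set $X$ of either component of $F-xy$ satisfies $|\partial X|=\la_G(x,y)$. We use the following consequence.

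\begin{lemma}\label{Le:GH}
Let $G$ be a graph with $\la(G)\leq k$, and let $\ems\neq T\subseteq V(G)$. Then there are a set $X\subseteq V(G)$ and a vertex $u$ such that $X\cap T=\{u\}$, $|\partial X|\leq k$, and each vertex of $X\sm\{u\}$ has more neighbors inside $X$ than outside $X$. In particular, $\fan(G)\leq\la(G)$.
\end{lemma}
\begin{proof}
There is a set $X$ with $|X\cap T|=1$ and $|\partial X|\leq k$. Indeed, if $|T|=1$, take $X=V(G)$. Otherwise use the edge at a leaf of the smallest subtree of $F$ containing $T$. Now choose such a set $X$ minimal, and let $X\cap T=\{u\}$. For $x\in X\sm\{u\}$ we have $|\partial(X\sm\{x\})|>|\partial X|$, which is the assertion about neighbors. Finally, $\fan_G(u,T)\leq|\partial X|$, since the paths of a fan are edge disjoint.
\end{proof}

If $G$ contains a subdivision of $H$, then $\fan_H(v,T)\leq\fan_G(v,T)$ for all $v\in T\subseteq V(H)$, and so $\fan(H)\leq\fan(G)$. Note that a Haj\'os join of two $2$-connected graphs $G_1$ and $G_2$ contains a subdivision of each of them. For example, the edge $w_1v$ of $G_1$ can be replaced by $w_1w_2$ followed by a $w_2$-$v$ path in $G_2-vw_2$.

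\section{Proof of the main result}

A non-empty set $R\subseteq V(G)$ is {\em $k$-reducible} if, for every assignment $L$ of lists of size $k$ to the vertices of $G$, every $L$-coloring of $G-R$ extends to an $L$-coloring of $G$. A {\em $k$-pendant} of $G$ is a pair $(D,v)$, where $D$ is a clique of $k$ vertices, each of degree $k$ in $G$, and $v$ is a vertex of degree greater than $k$ with exactly $k-1$ neighbors in $D$.

\begin{theorem}\label{Th:reducible}
Let $k\geq4$, and let $G$ be a non-empty graph with $\fan(G)\leq k$ that contains neither a $K_{k+1}$ nor a $k$-pendant. Then $G$ has a $k$-reducible set.
\end{theorem}
\begin{proof}
A vertex of degree less than $k$ forms a $k$-reducible set, so assume that $\delta(G)\geq k$. Let $T$ be the set of vertices of degree greater than $k$. By Theorem~\ref{Th:degree}, the vertex set of a component of $G-T$ is $k$-reducible unless this component is a Gallai tree. So assume that all components of $G-T$ are Gallai trees. An end-block of a $k$-regular Gallai tree is a $K_{k+1}$, and hence $T\neq\ems$. Choose $v\in T$ with $\fan_G(v,T)\leq k$. Let $R$ consist of $v$ and the vertices of those components of $G-T$ that contain a neighbor of $v$. We show that $R$ is $k$-reducible.

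Fix an assignment $L$ of lists of size $k$ and an $L$-coloring of $G-R$. Consider a component $C$ of $G[R]-v$. Let $A\neq\ems$ be the set of neighbors of $v$ in $C$, and let $B$ be the set of vertices of $C$ with a neighbor in $T\sm\{v\}$. Let $\ell$ be the largest number of disjoint $A$-$B$ paths in $C$, where paths of length zero are allowed.

A {\em piece} is a connected union of blocks of $C$. A vertex of a piece $U$ is {\em open in $U$} if it has a neighbor in $G$ outside $V(U)\cup\{v\}$.

\begin{claim}\label{Cl:block}
Let $D$ be a block of $C$. If a vertex $x$ of $D$ is not open in $D$, then $D=K_k$ and $x\in A$. If $D=K_k$, then at most $k-2$ vertices of $D$ lie in $A$. Consequently, if $D$ has at least two vertices, then at least two of them are open in $D$.
\end{claim}

If $x$ is not open in $D$, then $d_D(x)\geq k-1\geq3$. Since $D$ is complete or a cycle, and $D\neq K_{k+1}$, the first assertion follows. The second holds because $G$ has no $K_{k+1}$ and no $k$-pendant. \hfill$\triangle$

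\begin{claim}\label{Cl:paths}
For every piece $U$ there are disjoint paths $P_x$ in $C$, one for each vertex $x$ that is open in $U$, such that $P_x$ joins $x$ to $B$ and meets $U$ only in $x$. Moreover, $\ell\geq\min\{|A|,2\}$.
\end{claim}

By Claim~\ref{Cl:block}, every end-block of $C$ contains a vertex of $B$ that does not separate $C$. Let $x$ be open in $U$. Then either $x\in B$, or the component of $C-E(U)$ containing $x$ includes an end-block of $C$. As each component of $C-E(U)$ meets $U$ in only one vertex, we obtain the paths $P_x$. Since $B\neq\ems$, we have $\ell\geq1$. Now let $|A|\geq2$. Then $|B|\geq2$, because $C$ has two end-blocks or is a block with two open vertices. It follows that for each vertex $z$ of $C$, separating or not, every component of $C-z$ meets $B$. So no single vertex meets all $A$-$B$ paths, and $\ell\geq2$ by Menger's theorem. \hfill$\triangle$

\medskip

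For $x\in V(C)$, let $L'(x)$ be obtained from $L(x)$ by removing the colors of the neighbors of $x$ in $T\sm\{v\}$. For $\alpha\in L(v)$, put $L_\alpha(x)=L'(x)\sm\{\alpha\}$ if $x\in A$, and $L_\alpha(x)=L'(x)$ otherwise. Then $|L_\alpha(x)|\geq d_C(x)$. Let $\Phi$ be the set of colors $\alpha\in L(v)$ for which $C$ has no $L_\alpha$-coloring, and let $f=|\Phi|$.

\begin{claim}\label{Cl:count}
We have $f\leq\ell$, and if $f=\ell$, then $\ell=|A|$.
\end{claim}

For $f\leq1$ this follows from Claim~\ref{Cl:paths}, so let $f\geq2$. For each $\alpha\in\Phi$, fix sets $L_\alpha(D)$ as in Theorem~\ref{Th:degree}. Call a block $D$ {\em variable} if the sets $L_\alpha(D)$ with $\alpha\in\Phi$ are not all equal.

Let $x\in A$. Then $|L'(x)|>d_C(x)=|L_\alpha(x)|$ for all $\alpha\in\Phi$, and so $\Phi\subseteq L'(x)$. Since $\alpha\notin L_\alpha(x)$ for all $\alpha\in\Phi$, the color set of a non-variable block containing $x$ is disjoint from $\Phi$. Hence
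\begin{equation}\label{Eq:variable}
\Phi\sm\{\alpha\}\subseteq\bigcup\{L_\alpha(D) \mid D\mbox{ is variable},\ x\in V(D)\}\qquad(x\in A,\ \alpha\in\Phi).
\end{equation}
In particular, each vertex of $A$ lies in a variable block. On the other hand, the list $L_\alpha(x)$ of a vertex $x\notin A$ does not depend on $\alpha$, so such a vertex cannot lie in exactly one variable block.

Let $U$ be the smallest piece containing all variable blocks. Then $A\subseteq V(U)$, and every end-block $D$ of $U$ is variable. A vertex of $D$ that does not separate $U$ lies in exactly one variable block and therefore belongs to $A$. By (\ref{Eq:variable}) we get $\De(D)\geq f-1$, so $D$ has at least $f$ vertices. As all but at most one of them lie in $A$, Claim~\ref{Cl:block} gives $D\neq K_k$. By the same claim, each vertex of $D$ that does not separate $U$ is open in $D$, and thus open in $U$.

If $U$ is a block, then $A=V(U)$ and Claim~\ref{Cl:paths} gives $\ell=|A|\geq f$, as required. Otherwise $U$ has at least two end-blocks, and Claim~\ref{Cl:paths} gives $\ell\geq2(f-1)\geq f$. Suppose that $\ell=f$. Then $\ell=f=2$, and $U$ has exactly two end-blocks, both of order two. So the blocks of $U$ form a chain. Let $x_1$ and $x_2$ be the vertices of degree one in $U$. Both belong to $A$ and are open in $U$. It remains to show that $A=\{x_1,x_2\}$.

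Suppose not. Then the connected graph $U'=U-\{x_1,x_2\}$ meets $A$. No vertex $y$ of $U'$ is open in $U$, since otherwise $U'\cup P_y$ would contain an $A$-$B$ path disjoint from $P_{x_1}$ and $P_{x_2}$. Let $z$ be the neighbor of $x_1$ in $U$, let $D_1$ be the block formed by $x_1z$, and let $D$ be the other block of $U$ containing $z$. Since $z$ is not open in $U$, we have $d_D(z)\geq k-2\geq2$. So $D$ has at least three vertices, and one of them, say $y$, does not separate $U$. The vertex $y$ lies in $U'$, and hence it is not open in $D$. By Claim~\ref{Cl:block}, $D=K_k$ and $y\in A$. Then $z$ has $k$ neighbors in $D\cup D_1$, and so $z\notin A$.

Let $\Phi=\{\alpha,\beta\}$. Applying (\ref{Eq:variable}) to $y$, we find that $\alpha\in L_\beta(D)\subseteq L_\beta(z)=L_\alpha(z)$. Thus $\alpha$ belongs to $L_\alpha(D)\subseteq L_\alpha(y)$ or to $L_\alpha(D_1)\subseteq L_\alpha(x_1)$. This is impossible, as $y,x_1\in A$. \hfill$\triangle$

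\medskip

Now write $A_C$, $\ell_C$ and $f_C$ to indicate the component, and let $e$ be the number of neighbors of $v$ in $T$. The $e$ edges from $v$ to $T$ and the disjoint paths in the various components give rise to a $(v,T)$-fan of size $e+\sum_C\ell_C$. Suppose that the coloring of $G-R$ does not extend. Then each color of $L(v)$ is excluded by a neighbor in $T$ or by a component, and so
$$k\leq e+\sum_C f_C\leq e+\sum_C\ell_C\leq\fan_G(v,T)\leq k.$$
By Claim~\ref{Cl:count}, $\ell_C=|A_C|$ for every $C$. Hence $d_G(v)=e+\sum_C|A_C|=k$, contrary to $v\in T$.
\end{proof}

\begin{theorem}\label{Th:CH}
Every critical graph $G$ with $\chi(G)=k+1$ and $\fan(G)\leq k$ lies in $\cH_k$.
\end{theorem}
\begin{proof}
By Theorem~\ref{Th:critical}(a) we may assume that $k\geq3$. We use induction on the order of $G$. If $G$ can be disconnected by deleting a vertex and an edge, then $G$ is a Haj\'os join of two smaller critical graphs with chromatic number $k+1$. Since $G$ contains subdivisions of both, they have fan number at most $k$. So they lie in $\cH_k$, and hence so does $G$. Assume therefore that $G$ cannot be disconnected in this way.

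Let $k\geq4$. Being critical, $G$ has no $k$-reducible set. If $(D,v)$ were a $k$-pendant, then exactly one edge of $G-v$ would leave $D$, contrary to our assumption. By Theorem~\ref{Th:reducible}, $G$ contains a $K_{k+1}$, and so $G=K_{k+1}$.

Let $k=3$. If $G$ is $3$-connected, then $G$ is an odd wheel by Theorem~\ref{Th:three}. Otherwise, by Theorem~\ref{Th:critical}(a), $G$ is the union of two connected graphs $G_1$ and $G_2$ of order at least three that have only two non-adjacent vertices $x$ and $y$ in common. As $G$ is $2$-connected, the blocks of each $G_i$ form a chain from $x$ to $y$. If one of these blocks were a single edge, then deleting this edge and a suitable one of $x$ and $y$ would disconnect $G$. So all these blocks are $2$-connected. Let $T$ consist of $x$, $y$ and the separating vertices of $G_1$ and $G_2$. Each $t\in T$ lies in two of the blocks, and in each of them two internally disjoint paths join $t$ to the other vertex of $T$ in that block. Hence $\fan(G)\geq4$, a contradiction.
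\end{proof}

The next lemma will show that a critical subgraph of this kind is a block.

\begin{lemma}\label{Le:rigid}
Let $k\geq1$, let $H\in\cH_k$, and let $x$ and $y$ be distinct vertices of $H$. Then there is a set $T\subseteq V(H)$ containing $x$ and $y$ such that $\fan_H(t,T)\geq k$ for $t\in\{x,y\}$ and $\fan_H(t,T)\geq k+1$ for all other $t\in T$.
\end{lemma}
\begin{proof}
If $H$ is a complete graph, an odd cycle or an odd wheel, take $T=\{x,y\}$. Otherwise $k\geq3$ and $H=(H_1-vw_1)\cup(H_2-vw_2)+w_1w_2$ with $H_1,H_2\in\cH_k$, and we use induction. If $x$ and $y$ lie in the same graph $H_i$, then the set obtained for $H_i$ works, as $H$ contains a subdivision of $H_i$.

So let $x\in V(H_1-v)$ and $y\in V(H_2-v)$. Take a set $T_1$ for $H_1,x,v$ and a set $T_2$ for $H_2,v,y$, and put $T=T_1\cup T_2$. Let $t\in T_1\sm\{v\}$. At most one path of a $(t,T_1)$-fan in $H_1$ uses $w_1v$, and this is then its last edge. Replace this edge by $w_1w_2$ followed by a $w_2$-$v$ path in $H_2-vw_2$, stopping at the first vertex of $T_2$. This shows that $\fan_H(t,T)\geq\fan_{H_1}(t,T_1)$. The vertices of $T_2\sm\{v\}$ are treated in the same way. Finally, the fans at $v$ in $H_1$ and $H_2$ lose at most one path each, so $\fan_H(v,T)\geq2k-2\geq k+1$.
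\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Let $k=\fan(G)$. If $k=0$, then $G$ has no edges and the assertion is clear, so let $k\geq1$. If a block of $G$ lies in $\cH_k$, then $\chi(G)=k+1$ by Theorem~\ref{Th:critical} and (\ref{Eq:chain}). Conversely, let $\chi(G)=k+1$, and let $H$ be a critical subgraph with $\chi(H)=k+1$. By Theorem~\ref{Th:CH}, $H\in\cH_k$. If $H$ is properly contained in a block of $G$, then two distinct vertices $x$ and $y$ of $H$ are joined by a path having no edge and no inner vertex in $H$. Take $T$ as in Lemma~\ref{Le:rigid}. This path enlarges the fans at $x$ and at $y$, so $\fan_G(t,T)\geq k+1$ for all $t\in T$, a contradiction. Hence $H$ is a block of $G$.
\end{proof}

To apply these results to uniformly $k$-connected graphs, we uncross a smallest side of a separation, in the manner of Mader's work on atoms \cite{Mader71}. An analogous statement for edge cuts is \cite[Lemma 3.2]{ABHMT}.

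\begin{lemma}\label{Le:atom}
If $G$ is $k$-connected and $\ka(G)=k$, then $\fan(G)=k$.
\end{lemma}
\begin{proof}
Let $V=V(G)$. A {\em separation} is a pair $(X,Y)$ of disjoint non-empty subsets of $V$. Its {\em order} is
$$\rho(X,Y)=|V\sm(X\cup Y)|+e(X,Y),$$
where $e(X,Y)$ counts the edges between $X$ and $Y$. Every separation has order at least $k$, because any two vertices are joined by $k$ internally disjoint paths. For distinct vertices $v$ and $w$, Menger's theorem, applied after deleting the edge $vw$ if it is present, gives a separation $(X,Y)$ of order $k$ with $v\in X$, $w\in Y$ and $e(X,Y)\leq1$. If two separations $(X,Y)$ and $(X',Y')$ satisfy $X\cap X'\neq\ems$ and $Y\cap Y'\neq\ems$, then a comparison of the contributions of each vertex and each edge shows that
\begin{equation}\label{Eq:submodular}
\rho(X\cap X',Y\cup Y')+\rho(X\cup X',Y\cap Y')\leq\rho(X,Y)+\rho(X',Y').
\end{equation}

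Let $\ems\neq T\subseteq V$. We have to find $v\in T$ with $\fan_G(v,T)\leq k$. We may assume that $|T|\geq2$ and that all vertices of $T$ have degree greater than $k$. Among the separations $(X,Y)$ of order $k$ with both sides meeting $T$, choose one with $|X|$ minimum and, subject to this, with $|Y|$ maximum. Let $S=V\sm(X\cup Y)$ and $v\in X\cap T$. No vertex $x\in X\sm\{v\}$ has a neighbor in $Y$, since otherwise $(X\sm\{x\},Y)$ would be a better choice. As $d_G(v)>k$, we have $X\neq\{v\}$. So $(X\sm\{v\},Y)$ is a separation of order $k+1-e(X,Y)$, and thus $e(X,Y)\leq1$.

Let $w\in T\sm\{v\}$. Choose a separation $(X',Y')$ of order $k$ with $v\in X'$, $w\in Y'$ and $e(X',Y')\leq1$, and let $S'=V\sm(X'\cup Y')$. We claim that $(X\cap X',Y\cup Y')$ has order $k$. If $Y\cap Y'\neq\ems$, this follows from (\ref{Eq:submodular}). Otherwise, comparing $(X,Y)$ with $(Y',X')$, we obtain
$$|X\cap Y'|+|S\cap Y'|=|Y'|\geq|X|\geq|X\cap Y'|+|X\cap S'|+1.$$
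The vertices outside $(X\cap X')\cup Y\cup Y'$ form the set $(S\sm Y')\cup(X\cap S')$, which therefore has at most $|S|-1$ elements. Hence
$$\rho(X\cap X',Y\cup Y')\leq|S|-1+e(X,Y)+e(X',Y')\leq k,$$
and the claim holds in both cases. By the choice of $(X,Y)$, we get $X\subseteq X'$ and then $Y'\subseteq Y$. So $w\in Y$.

Thus $T\sm\{v\}\subseteq Y$. Each path of a $(v,T)$-fan has an inner vertex in $S$ or an edge between $X$ and $Y$, and so $\fan_G(v,T)\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:uniform}]
The graph $G$ contains no $K_{k+1}$. For otherwise, as $G$ is $2$-connected and $G\neq K_{k+1}$, a path outside this clique would join two of its vertices, giving $\ka(G)>k$.

Suppose that a subgraph of $G$ has a $k$-pendant $(D,v)$. Write $D=A\cup\{w\}$, where $A$ consists of the $k-1$ neighbors of $v$. Then $vw\notin E(G)$, and the set $N$ of neighbors of $v$ outside $D$ has at least two elements. In $G-v$, contract $A$ to a vertex $a$. No single vertex $s$ of the resulting graph meets all paths from $N$ to $\{a,w\}$. For $s=a$ this holds because $G-A$ is connected, and for $s\neq a$ because $G-\{v,s\}$ is connected. By Menger's theorem, $G-v$ has two disjoint $N$-$D$ paths, one ending in $w$ and the other in some $x\in A$. They yield two internally disjoint $v$-$x$ paths of length at least two that avoid $A\sm\{x\}$. Together with the edge $vx$ and the $k-2$ paths of length two through $A\sm\{x\}$, they give $\ka_G(v,x)\geq k+1$, a contradiction.

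By Lemma~\ref{Le:atom} and Theorem~\ref{Th:reducible}, every non-empty induced subgraph of $G$ has a $k$-reducible set. We delete such sets until nothing remains and color them in reverse order. This proves that $G$ is $k$-choosable.

The sets in the proof of Theorem~\ref{Th:reducible} can be found in polynomial time by computing degrees, blocks and maximum flows. To extend a coloring to such a set, we apply the algorithm for Theorem~\ref{Th:degree}; if the set contains the special vertex $v$, we do so for each component of $G[R]-v$ and each of the $k$ colors in $L(v)$. So the whole procedure takes polynomial time.
\end{proof}

We conjecture that $k$-connectivity is more than is needed for ordinary colorings, and that complete graphs and odd wheels are the only $3$-connected graphs with $\chi=\ka+1$. We have not been able to prove this; the proof of Lemma~\ref{Le:atom} depends on the absence of separations of order less than $k$.

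\section{Colorings with fewer colors}

The proof of Theorem~\ref{Th:BK} uses two classical ideas. The first is to delete a maximal independent set meeting all large cliques, see Kostochka \cite{Kostochka}. The second is to permute the colors on one side of a small edge cut, as in the results of Dirac, Gallai and Toft discussed in \cite[Section 2]{ST}.

\begin{lemma}\label{Le:apex}
Let $k\geq9$ be such that $\BK(k)$ holds. Let $H$ be a graph with vertices $u$ and $x$, possibly equal, such that every vertex other than $u$ has degree at most $k+1$ and $H-x$ contains no $K_k$. Then $H$ is $k$-colorable.
\end{lemma}
\begin{proof}
It suffices to find an independent set that contains $u$ and meets every $K_k$. For if we extend it to a maximal independent set $I$, then $\De(H-I)\leq k$ and $\om(H-I)\leq k-1$, so $H-I$ is $(k-1)$-colorable.

If $ux\notin E(H)$, take $\{u,x\}$. So let $ux\in E(H)$. Every $K_k$ in $H-u$ lies in the set $N$ consisting of $x$ and its neighbors other than $u$, and $|N|\leq k+1$. Note that $H$ contains no $K_{k+1}$. If $H-u$ contains no $K_k$, take $\{u\}$. If it contains exactly one, take $u$ and a non-neighbor of $u$ in this clique. Otherwise $H[N]$ is a $K_{k+1}$ minus an edge $yz$, and the cliques in question are $N\sm\{y\}$ and $N\sm\{z\}$. If $u$ has a non-neighbor in $N\sm\{y,z\}$, take this vertex and $u$. If not, then $u$ is adjacent to neither $y$ nor $z$, and we take $\{u,y,z\}$.
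\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:BK}]
Let $G$ be a counterexample of minimum order to the first assertion, and let $T$ be the set of its vertices of degree at least $k+2$. By Lemma~\ref{Le:apex}, $|T|\geq2$. Choose $X$ and $u$ as in Lemma~\ref{Le:GH}, with $|\partial X|\leq k+1$. Then $X\neq\{u\}$ and $X\neq V(G)$, and each vertex of $X\sm\{u\}$ is incident with at most $k/2$ edges of $\partial X$. Fix a $k$-coloring $g$ of $G-(X\sm\{u\})$. The {\em inner end} of an edge of $\partial X$ is its end in $X$, and its {\em outer color} is the color under $g$ of its other end.

Let $h$ be any $k$-coloring of $G[X]$. No permutation of the colors of $h$ fits together with the coloring $g$ of $G-X$. By Hall's theorem there are non-empty color sets $P$ and $Q$ with $|P|+|Q|=k+1$ such that, for every $(\alpha,\beta)\in P\times Q$, some edge of $\partial X$ has outer color $\beta$ and an inner end of color $\alpha$ under $h$. Since $|P||Q|\leq k+1<2(k-1)$, one of the two sets is a singleton. So one of the following holds:
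\begin{itemize}
\item[(i)] some color class of $h$ is incident with edges of all $k$ outer colors;
\item[(ii)] the inner ends of the edges of some outer color receive all $k$ colors under $h$.
\end{itemize}
We obtain a contradiction by finding a coloring $h$ that satisfies neither.

First suppose that some outer color $\gamma$ occurs on at least $k$ edges. Then (i) is impossible, and (ii) can hold only for $\gamma$. Add to $G[X]$ a new vertex $x$ joined to the inner ends of the edges of outer color $\gamma$. By Lemma~\ref{Le:apex} the new graph has a $k$-coloring, and its restriction to $X$ violates (ii).

So no outer color occurs $k$ times, and (ii) is impossible. Since $G[X]$ is $k$-colorable, (i) shows that all $k$ outer colors occur. As $|\partial X|\leq k+1$, there is a set $F$ of $k-1$ edges of $\partial X$ whose outer colors occur only once. If two edges of $F$ have distinct inner ends $x$ and $y$, then Lemma~\ref{Le:apex} gives a $k$-coloring of $G[X]+xy$, and this coloring violates (i). Otherwise the edges of $F$ have a common inner end, which must be $u$, since $k-1>k/2$. The remaining outer color is then $g(u)$, and no edge with this outer color is incident with $u$. In $G[X]$, join $u$ to the inner ends of the edges of outer color $g(u)$. Lemma~\ref{Le:apex}, with $x=u$, gives a $k$-coloring of the new graph, and this coloring violates (i).

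In each of the three constructions, a vertex of $X\sm\{u\}$ gains at most one edge, and only if it is incident with $\partial X$. So the degree condition of Lemma~\ref{Le:apex} is satisfied. This proves the first assertion. The second follows from it and \cite{Reed99}, with $k=\la(G)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:transfer}]
Let $k=\la(G)$ and $r=k/q$. We may assume that $q>8r$. Passing to an induced subgraph, and keeping $k$ as an upper bound for $\la$, we may also assume that every proper induced subgraph of $G$ is $q$-colorable. Let $T$ be the set of vertices of degree greater than $k$. If $T=\ems$, take $H=G$. Otherwise choose $X$ and $u$ as in Lemma~\ref{Le:GH}, and let $H=G[X]-u$. Then $\De(H)\leq k$, and $H$ is non-empty, since $d_G(u)>k$. Suppose that $p=\chi(H)<q-8r$.

Let the {\em weight} of a vertex or vertex set of $H$ be the number of edges of $\partial X$ incident with it. Let $W$ be the set of vertices of $H$ of weight greater than $q/2$, and let $Z=V(H)\sm W$. Then $|W|\leq2r$. A vertex of $W$ has more than $q/2>|W|$ neighbors in $X$, and hence a neighbor in $Z$. So $Z\neq\ems$, and $G-Z$ has a $q$-coloring.

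Fix a $p$-coloring of $H$. Starting with the partition of $Z$ into singletons, merge two parts as long as they lie in the same color class and their total weight is at most $q/2$. We end with independent sets $Z_1,\ldots,Z_n$, numbered by non-increasing weight. Each color class contains at most one part of weight at most $q/4$. Since the total weight is at most $k$, we have $n+|W|\leq p+4r$, and the weight of $Z_i$ is at most $\min\{q/2,k/i\}$.

Now we extend the coloring of $G-Z$. For $i=1,\ldots,n$, give all of $Z_i$ one color that occurs neither on $W\cup\{u\}\cup Z_1\cup\dots\cup Z_{i-1}$ nor on a neighbor of $Z_i$ outside $X$. The number of excluded colors is at most
$$|W|+i+\min\{q/2,k/i\}.$$
For $i\leq q/4$ this is at most $2r+3q/4<q$, and for $i>q/4$ it is at most $p+8r<q$. So $G$ is $q$-colorable, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Co:bounds}]
Put $q=\chi(G)-1$.

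(a) Reed \cite{Reed98} proved that there is a constant $\ep_0\in(0,1)$ such that every graph satisfies $\chi\leq\lceil(1-\ep_0)(\De+1)+\ep_0\om\rceil$. Let $\ep=\ep_0/18$, $k=\la(G)$ and $d=k+1-\om(G)$. We have to show that $q<k+1-\ep d$. This is clear if $q\leq k/2$, and it follows from (\ref{Eq:chain}) if $\ep d<1$. In the remaining case, the graph $H$ of Theorem~\ref{Th:transfer} satisfies
$$q\leq\chi(H)+16<k+18-\ep_0d\leq k+1-\ep d.$$

(b) Molloy \cite{Molloy} proved that triangle-free graphs with $\De\leq k$ satisfy $\chi\leq(1+o(1))k/\ln k$. We may assume that $q\geq k/\ln k$. Then the graph $H$ of Theorem~\ref{Th:transfer} satisfies $q\leq\chi(H)+8\ln k$, and the assertion follows.
\end{proof}

By Theorem~\ref{Th:ST}, $k$-colorability can be decided in polynomial time for graphs with $\la\leq k$, see \cite{ST}. We conclude by showing that the problem is hard for the next value of $\la$.

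\begin{theorem}\label{Th:NP}
For fixed $k\geq5$, it is NP-complete to decide whether a graph with $\la\leq k+1$ is $k$-colorable.
\end{theorem}
\begin{proof}
Tovey \cite{Tovey} showed that satisfiability is NP-complete for formulas in which each clause has two or three literals and each variable occurs at most three times. Given such a formula, take a $K_k$ for each clause, and label one of its vertices for each literal of the clause. Join any two vertices with complementary labels, and join a new vertex $u$ to all unlabeled vertices. All vertices except $u$ have degree at most $k+1$, so $\la\leq k+1$.

In a $k$-coloring, the color of $u$ occurs on a labeled vertex of each clique. No two of the corresponding literals are complementary, so the formula is satisfiable. Conversely, given a satisfying assignment, use color $k$ for $u$ and for one true literal in each clique. The other labeled vertices induce a graph of maximum degree at most three, so they can be colored from $\{1,\ldots,k-1\}$. In each clique, the colors not yet used are then given to the unlabeled vertices.
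\end{proof}

\end{document}
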